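# Sharp Bounds for Axiomatizing AECs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf K$ be an abstract elementary class (AEC), let $\lambda=\operatorname{LS}(\mathbf K)$ and let $\chi=\lambda+I_2(\lambda,\mathbf K)$. Leung axiomatized $K$ in $L_{\chi^+,\lambda^+}$ with a game quantifier of length $\omega\cdot\omega$. We prove the following in ZFC.

1. $K$ is axiomatizable in $L_{(2^\lambda)^+,\lambda^+}$ without games. For every $\lambda$, both indices are optimal, and the quantifier ranks required are unbounded in $(2^\lambda)^+$.
2. In $L_{\chi^+,\lambda^+}$, a game of length $\omega$ always suffices. If $\lambda=\aleph_0$, no game is needed.
3. Categoricity in $\lambda$ and $\lambda^+$ gives an axiomatization in $L_{\lambda^+,\lambda^+}$ with a game of length $\omega$. This answers a question of Grossberg.
4. If $\lambda^{\aleph_0}=\lambda$, the game cannot be removed from (2) or (3), even for totally categorical classes with amalgamation.

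**Table of contents**

1. Introduction
2. Preliminaries
3. Encoding an AEC by a rank
4. Optimality of the encodings
5. Generalization to $\mu$-AECs

## 1. Introduction

Shelah and Villaveces [SV, Theorem 2.1] showed that an AEC with Löwenheim–Skolem number $\lambda$ is axiomatizable, in its own language, by a sentence of $L_{\beth_2(\lambda)^{+3},\lambda^+}$. They left open which logic is minimal for this purpose. Leung [Le, Main Theorem 3.7] reduced the size of the conjunctions to $\chi=\lambda+I_2(\lambda,\mathbf K)\le 2^\lambda$, where $I_2(\lambda,\mathbf K)$ counts the pairs $M\le_{\mathbf K}N$ of size $\lambda$ up to isomorphism. His sentence uses a game of length $\omega\cdot\omega$.

We show that the least logic $L_{\kappa^+,\nu}$ that works for all such classes is $L_{(2^\lambda)^+,\lambda^+}$. We also shorten Leung's game to length $\omega$, and decide whether his theorem stays true with the game deleted. It does when $\lambda=\aleph_0$, and it fails whenever $\lambda^{\aleph_0}=\lambda$.

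Grossberg asked whether stability, or categoricity in $\lambda$ and $\lambda^+$, yields an axiomatization in $L_{\lambda^+,\lambda^+}$, with or without games [Le, Question 3.9]. We show that categoricity does so with a game of length $\omega$, but in general not without a game. Stability is insufficient in either case.

In the tables, $(\delta)$ indicates games of length $\delta$, AP is amalgamation, and AL is the existence of arbitrarily large models.

**Known results**

| Assumptions on $\mathbf K$ | Axiomatization in | Reference |
|---|---|---|
| None | $L_{\beth_2(\lambda)^{+3},\lambda^+}$ | [SV, 2.1] |
| None | $L_{\chi^+,\lambda^+}(\omega\cdot\omega)$ | [Le, 3.7] |
| Categorical in $\lambda,\lambda^+$; $\lambda$-AP or $2^\lambda<2^{\lambda^+}$; AL or stable in $\lambda$ | $L_{\lambda^+,\lambda^+}(\omega\cdot\omega)$ | [Le, 3.12, 3.14] |
| $\mu$-AEC | $L_{\chi^+,\lambda^+}(\mu\cdot\mu)$ | [Le, 5.2] |

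**Results of this paper**

| Assumptions on $\mathbf K$ | Axiomatization in | Lower bound |
|---|---|---|
| None | $L_{(2^\lambda)^+,\lambda^+}$ (3.6) | Optimal for every $\lambda$ (4.7, 4.8) |
| None | $L_{\chi^+,\lambda^+}(\omega)$ (3.6) | Game needed if $\lambda^{\aleph_0}=\lambda$ (4.10) |
| $\lambda=\aleph_0$ | $L_{\chi^+,\omega_1}$ (3.6) | |
| Categorical in $\lambda,\lambda^+$ | $L_{\lambda^+,\lambda^+}(\omega)$ (3.9) | Game needed if $\lambda^{\aleph_0}=\lambda$ (4.10) |
| $\mu$-AEC | $L_{\chi^+,\lambda^+}(\mu)$ (5.1) | $L_{\infty,\infty}$ is insufficient (5.2) |

The relation to earlier work is as follows.

1. Interleaved chains are used in both [SV] and [Le], and our formulas $\theta_\alpha$ simplify those of [SV]. We replace the partition theorem used in [SV] by a rank on pairs. We recall the bound $(2^\lambda)^+$ being announced in lectures of Villaveces on his work with Shelah, although we know of no written proof. We claim no priority for that upper bound by itself.
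2. Kueker [Ku] used games of length $\omega$ when $\lambda=\aleph_0$.
3. Our examples use affine copies of vector spaces over $\mathbb F_2$, a device familiar from Hart and Shelah [HS]. They carry structure that is uniquely determined but hard to define, as in the failures of Beth's theorem found by Malitz and Gregory (see [Gr]).
4. Carnevale and Paolini [CP] report that Boney and Walker found an $\aleph_1$-AEC whose ordering is not syntactic. Proposition 5.2 is a related by-product of our construction.

## 2. Preliminaries

An AEC $\mathbf K=\langle K,\le\rangle$ in a finitary language $L$ satisfies the usual isomorphism, chain, Löwenheim–Skolem and coherence axioms [Le, Definition 2.2]. Coherence says that $A\subseteq B\le C$ and $A\le C$ imply $A\le B$. As in [Le] and [SV], we assume that $|L|\le\operatorname{LS}(\mathbf K)$ and that all members of $K$ have size at least $\operatorname{LS}(\mathbf K)$. The class of members of size $\lambda$ is denoted $K_\lambda$.

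**Fact 2.1** ([Sh, Chapter I]). The union of a $\le$-directed family in $K$ belongs to $K$ and is a $\le$-extension of each member. If every member is $\le N$, then so is the union.

**Definition 2.2.**

1. $L_{\kappa,\nu}$ allows conjunctions and disjunctions of size $<\kappa$ and quantifier blocks of size $<\nu$. The index $\infty$ means that no bound is imposed. A block counts as one step in the quantifier rank, so formulas of $L_{\kappa^+,\infty}$ have rank $<\kappa^+$.
2. $L_{\kappa,\nu}(\delta)$ also allows $(\forall x_\alpha\exists y_\alpha)_{\alpha<\delta}\,\phi$, with blocks of size $<\nu$. This asserts that Player II, choosing the $y_\alpha$ in response to Player I's choices of the $x_\alpha$, has a strategy that makes $\phi$ true.
3. $M\equiv^\alpha_\kappa N$ means that $M$ and $N$ agree on all sentences of $L_{\infty,\kappa^+}$ of rank at most $\alpha$.

**Fact 2.3** (Karp's criterion; see [Di]). Let $M,N$ be relational structures, and let $F_\xi$, for $\xi\le\alpha$, be nonempty sets of partial isomorphisms from $M$ to $N$. Suppose that for $\xi'<\xi$, each member of $F_\xi$ extends to a member of $F_{\xi'}$ whose domain and range cover any prescribed sets of size $\le\kappa$. Then $M\equiv^\alpha_\kappa N$.

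The next fact is used only in Proposition 3.5.

**Fact 2.4.**

1. (Scott; see [Ga, Chapter 12].) In the Polish space of structures on $\omega$ for a countable language, each isomorphism class is Borel. There are Borel equivalence relations $E_\alpha$, for $\alpha<\omega_1$, coarser than isomorphism, such that each isomorphism class is an $E_\alpha$-class for some $\alpha$.
2. (Silver [Si].) A Borel equivalence relation on a Polish space has countably many classes or a perfect set of pairwise inequivalent points.
3. ([Ke, Theorem 31.1].) A well-founded analytic relation on a Polish space has countable rank.

## 3. Encoding an AEC by a rank

Throughout this section, $\mathbf K$ is an AEC, $\lambda=\operatorname{LS}(\mathbf K)$ and $\chi=\lambda+I_2(\lambda,\mathbf K)$.

**Definition 3.1.** A *pair* is $(A,B)$ with $A\subseteq B$ in $K_\lambda$. It is *strong* if $A\le B$, and *bad* otherwise. For isomorphism types $p,q$ of bad pairs, write $q\lhd p$ if there are $A\subseteq B\subseteq C$ such that $A\le C$, $(A,B)$ has type $p$, and $(B,C)$ has type $q$.

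**Proposition 3.2.**

1. If $A_0\subseteq A_1\subseteq\cdots$ and $A_n\le A_{n+2}$ for all $n$, then $A_0\le A_1$.
2. The relation $\lhd$ is well-founded.

*Proof.* (1) The even terms and the odd terms form $\le$-chains with the same union $N$. Hence $A_0\le N$ and $A_1\le N$, and coherence applies.

(2) If $q\lhd p$, the isomorphism axioms give a witness $C$ over any pair $(A,B)$ of type $p$. An infinite descending sequence would therefore give a sequence as in (1) with $(A_0,A_1)$ bad. ∎

Let $\operatorname{rk}(A,B)$ be the $\lhd$-rank of the type of a bad pair $(A,B)$. These ranks form an ordinal $\rho=\rho(\mathbf K)$. There are at most $2^\lambda$ types of pairs, so
$$\rho<(2^\lambda)^+ .$$

**Definition 3.3.** Unless stated otherwise, tuples have length $\lambda$, with repetitions allowed. Inclusion and equality of ranges are expressed by formulas $x\subseteq y$ and $x\approx y$ of $L_{\lambda^+,\lambda^+}$.

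Following [Le], choose an enumerated representative of each type of strong pair. For $j<I_2(\lambda,\mathbf K)$, let $\psi_j(u,v)$ be the conjunction of the atomic and negated atomic formulas true of the $j$-th representative. Put
$$x\preceq y\ :=\ \bigvee_j\exists u\,\exists v\,\big(u\approx x\wedge v\approx y\wedge\psi_j(u,v)\big).$$
In any $L$-structure, this formula of $L_{\chi^+,\lambda^+}$ says that the ranges of $x$ and $y$ are substructures forming a strong pair. Define recursively
$$\theta_\alpha(x)\ :=\ x\preceq x\ \wedge\ \bigwedge_{\beta<\alpha}\forall z\,\exists y\,\big(z\subseteq y\wedge x\preceq y\wedge\theta_\beta(y)\big).$$

The truth of $\theta_\alpha(x)$ depends only on the range of $x$, so we also apply $\theta_\alpha$ to substructures. Note that $\theta_\alpha$ implies $\theta_\beta$ for $\beta<\alpha$.

**Proposition 3.4.** Let $A\subseteq B$ be substructures of an arbitrary $L$-structure $M$. If both satisfy $\theta_\rho$ in $M$, then $A\le B$.

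*Proof.* We show by induction on $\alpha$ that a bad pair $(A,B)$ whose terms both satisfy $\theta_\alpha$ has rank at least $\alpha$.

Let $\beta<\alpha$. By $\theta_\alpha(A)$, there is $C\supseteq B$ with $A\le C$ and $\theta_\beta(C)$. The pair $(B,C)$ is bad, since otherwise coherence gives $A\le B$. Both its terms satisfy $\theta_\beta$, so $\operatorname{rk}(A,B)>\operatorname{rk}(B,C)\ge\beta$. This completes the induction.

No bad pair has rank at least $\rho$, and the proposition follows. ∎

The ordinal $\rho$ is defined from bad pairs, whereas $\chi$ counts only strong pairs. In the countable case, $\chi$ still controls $\rho$.

**Proposition 3.5.** If $\lambda=\aleph_0$, then $\rho<\chi^+$.

*Proof.* Suppose that $\rho\ge\chi^+$. Then $\chi<2^{\aleph_0}$.

Let $X$ be the space of structures on $\omega$ for $L$ with an extra unary predicate. If $A\subseteq B$ are countably infinite $L$-structures, a *code* for $(A,B)$ is a copy in $X$ of $B$ with $A$ distinguished. Let $W$ contain one code for each type of strong pair. For each $\xi<\chi^+$, let $x_\xi$ code a bad pair of rank $\xi$.

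*Step 1.* There is a Borel equivalence relation $E$ on $X$ such that:

- (a) the codes of strong pairs meet at most $\chi$ classes;
- (b) $\chi^+$ many of the $x_\xi$ are pairwise inequivalent.

If $\chi=\aleph_0$, the set of codes of strong pairs is Borel. Make it one class, and make all other classes singletons. If $\chi>\aleph_0$, then for a single $\alpha<\omega_1$ there are $\chi^+$ many $\xi$ such that the isomorphism class of $x_\xi$ is an $E_\alpha$-class. Take $E=E_\alpha$.

*Step 2.* For $w\in X^\omega$, write $y\mathrel{R_w}x$ if there are countably infinite $L$-structures $A\subseteq B\subseteq C$ such that $x$ codes $(A,B)$, $y$ codes $(B,C)$, and some term of $w$ codes $(A,C)$. Let $S_w$ be the set of points that begin an infinite $R_w$-descending sequence.

These definitions do not mention $\mathbf K$, and they are analytic uniformly in $w$. So $S_w$ is the projection of a closed set $C_w\subseteq X\times\omega^\omega$, uniformly in $w$. If $w\in W^\omega$, then every point of $S_w$ codes a strong pair, by Proposition 3.2(1).

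*Step 3.* We claim that $\operatorname{Col}(\omega,\chi)$ forces the following: for every $w\in W^\omega$, the set $S_w$ meets only countably many $E$-classes. Here $W$ is the ground model set, while $X$, $E$ and $S_w$ are reinterpreted.

Suppose not. Apply Silver's theorem in the extension to the pullback of $E$ to $C_w$. Some condition then forces that there are $w\in W^\omega$ and a continuous map $f:2^\omega\to C_w$ sending distinct points to points with $E$-inequivalent first coordinates. This property of $f$ is $\Pi^1_1$ in $w$ and in codes for $f$ and $E$.

Take a countable, sufficiently elementary submodel of the universe containing the condition and all the parameters. Let $H$ be its transitive collapse. The collapse fixes reals, so it sends $W$ to a subset of $W$. Choose in $V$ an $H$-generic filter $g$ containing the image of the condition. Then $H[g]$ contains such $w$ and $f$. We have $w\in W^\omega$, and $f$ has the stated property in $V$ by $\Pi^1_1$-absoluteness. By Step 2, the codes of strong pairs meet $2^{\aleph_0}$ classes. This contradicts (a).

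*Step 4.* Work in an extension by $\operatorname{Col}(\omega,\chi)$, where $\omega_1=(\chi^+)^V$, and let $w$ enumerate $W$. By Step 3, the $E$-saturation $Z$ of $S_w$ is a countable union of classes, and hence Borel. By (b), $x_\xi\notin Z$ for unboundedly many $\xi<\omega_1$.

Let $Y$ be the set of points reachable from $X\setminus Z$ by finitely many descending $R_w$-steps, possibly none. This set is analytic and disjoint from $S_w$. Thus $R_w{\restriction}Y$ is analytic and well-founded, and so it has countable rank.

Every $\lhd$-step in $V$ gives an $R_w$-step between ground model codes. By induction on rank, if $x_\xi\in Y$, then $x_\xi$ has $R_w$-rank at least $\xi$. These ranks are unbounded in $\omega_1$, a contradiction. ∎

**Main Theorem 3.6.** The class $K$ is axiomatizable by a single sentence in each of the following logics:

1. $L_{(\chi+|\rho|)^+,\lambda^+}$, and hence $L_{(2^\lambda)^+,\lambda^+}$;
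2. $L_{\chi^+,\lambda^+}(\omega)$;
3. $L_{\chi^+,\omega_1}$, if $\lambda=\aleph_0$.

Moreover, for $M\in K$, the formula $\theta_\rho$ holds in $M$ of exactly the $A\le M$ of size $\lambda$.

*Proof.* (1) Put
$$\sigma:=\forall z\,\exists y\,\big(z\subseteq y\wedge\theta_\rho(y)\big).$$

Let $M\in K$. Given $A\le M$ of size $\lambda$ and a tuple $z$, there is $B\le M$ of size $\lambda$ containing both, and $A\le B$ by coherence. By induction on $\alpha$, every such $A$ satisfies every $\theta_\alpha$. Hence $M\models\sigma$.

Conversely, let $M\models\sigma$, and let $\mathcal F$ be the family of substructures satisfying $\theta_\rho$. Every subset of $M$ of size $\le\lambda$ lies in a member of $\mathcal F$. By Proposition 3.4, $\mathcal F$ is $\le$-directed. By Fact 2.1, $M\in K$ and every member of $\mathcal F$ is $\le M$. This also proves the last assertion of the theorem.

(2) Put
$$\gamma:=(\forall x_n\exists y_n)_{n<\omega}\ \bigwedge_{n<\omega}\big(x_n\subseteq y_n\wedge y_n\preceq y_{n+1}\big).$$
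In a member of $K$, Player II wins by playing increasing strong substructures of size $\lambda$.

Conversely, fix a winning strategy for II in an $L$-structure $M$. We show by induction on $\alpha$ that all its answers satisfy $\theta_\alpha$. After an answer $y_n$, Player I may play any $z$. The next answer satisfies $z\subseteq y_{n+1}$ and $y_n\preceq y_{n+1}$, and by induction it satisfies $\theta_\beta$ for all $\beta<\alpha$. Thus $\theta_\alpha(y_n)$ holds. Applying this to first answers gives $M\models\sigma$.

(3) Combine (1) with Proposition 3.5. ∎

**Corollary 3.7.** Let $M\subseteq N$ be members of $K$. Then $M\le N$ if and only if every tuple satisfying $\theta_\rho$ in $M$ also satisfies it in $N$.

*Proof.* The condition says that every $A\le M$ of size $\lambda$ is $\le N$. Use transitivity for one direction and Fact 2.1 for the other. ∎

We turn to Grossberg's question. The idea is to iterate a single strong pair transfinitely. Such iterations can be described in $L_{\lambda^+,\lambda^+}$, however many isomorphism types they produce.

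Fix a strong pair $(A,B)$ with $A\ne B$. Write $C<^*D$ if there is an increasing continuous chain $\langle C_i:i\le\delta\rangle$ from $C$ to $D$, with $0<\delta<\lambda^+$, such that $(C_i,C_{i+1})\cong(A,B)$ for all $i<\delta$. By the chain axioms, $(C,D)$ is then a strong pair.

**Proposition 3.8.** There is a formula $x\prec^*y$ of $L_{\lambda^+,\lambda^+}$ which says, in any $L$-structure, that the ranges of $x$ and $y$ are substructures related by $<^*$.

*Proof.* Let $\psi$ be the diagram of $(A,B)$, as in Definition 3.3. We identify tuples with their ranges. The formula asserts that there are tuples $u_\zeta,v_\zeta$, for $\zeta<\lambda$, such that:

1. $\psi(u_\zeta,v_\zeta)$ holds for all $\zeta$.
2. For all $\zeta,\eta$, either $v_\zeta\subseteq u_\eta$, or $v_\eta\subseteq u_\zeta$, or both $u_\zeta\approx u_\eta$ and $v_\zeta\approx v_\eta$.
3. $u_\zeta=x\cup\bigcup\{v_\eta:v_\eta\subseteq u_\zeta\}$ for all $\zeta$, and $y=\bigcup_\zeta v_\zeta$.
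4. There are no elements $a_n$, for $n<\omega$, such that for each $n$ some $\zeta$ satisfies $a_n\in v_\zeta\setminus u_\zeta$ and $a_{n+1}\in u_\zeta$.

This uses $\lambda$ variables, and conjunctions and disjunctions of size at most $\lambda$.

Given a chain witnessing $<^*$, list its successive pairs in order type $\lambda$, allowing repetitions. Conditions 1–3 are immediate. Condition 4 holds because the first stage containing $a_n$ would strictly decrease with $n$.

Conversely, conditions 1 and 2 show that the relation $v_\zeta\subseteq u_\eta$ strictly and linearly orders the distinct pairs. Choosing $a_n\in v_{\zeta_n}\setminus u_{\zeta_n}$ along a descending sequence would violate condition 4. So this is a well-order, of length less than $\lambda^+$. By condition 3, the pairs are the successive steps of a continuous chain from $x$ to $y$. ∎

**Theorem 3.9.** If $\mathbf K$ is categorical in $\lambda$ and $\lambda^+$, then $K$ is axiomatizable by a sentence of $L_{\lambda^+,\lambda^+}(\omega)$.

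*Proof.* Since there is a model of size $\lambda^+$, there is a strong pair $(A,B)$ with $A\neq B$. Let $\gamma^*$ be the sentence $\gamma$ with $\prec^*$ in place of $\preceq$. We use the disjunction of $\gamma^*$ and the $L_{\lambda^+,\lambda^+}$ sentence describing $A$ up to isomorphism.

Since $\gamma^*$ implies $\gamma$, all models of this disjunction are in $K$. It remains to show that every $M\in K$ of size greater than $\lambda$ satisfies $\gamma^*$.

Suppose that $M$ does not. The game is closed for II, so Player I has a winning strategy $\tau$ by the Gale–Stewart theorem. Build a strictly increasing continuous chain $\langle N_i:i<\lambda^+\rangle$ of strong substructures of $M$ of size $\lambda$, each with a fixed enumeration. Arrange that $N_{i+1}$ contains the response of $\tau$ to every finite sequence of moves of II from $\{N_j:j\le i\}$, including the empty sequence. This is possible because there are at most $\lambda$ such sequences.

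By categoricity in $\lambda$, there is also a continuous chain $\langle C_i:i<\lambda^+\rangle$ with $(C_i,C_{i+1})\cong(A,B)$ for all $i$. By categoricity in $\lambda^+$, we may assume that the two chains have the same union. Then $C_i=N_i$ on a club.

Choose $0<i_0<i_1<\cdots$ in this club, and let II play $N_{i_n}$ in round $n$. Each answer contains the preceding move of $\tau$, and $N_{i_n}<^*N_{i_{n+1}}$. So II defeats $\tau$, a contradiction. ∎

**Remark 3.10.** Stability cannot replace categoricity. Fix an antichain of size $2^\lambda$ in $(\mathcal P(\lambda),\subseteq)$. For each subset $Y$ of it, let $K_Y$ consist of the structures with disjoint unary predicates $Q_\zeta$, for $\zeta<\lambda$, such that:

- each $Q_\zeta$ has at most one element;
- at least $\lambda$ elements lie in no $Q_\zeta$;
- $\{\zeta:Q_\zeta\neq\emptyset\}\in Y\cup\{\lambda\}$.

Under inclusion, $K_Y$ is an AEC with Löwenheim–Skolem number $\lambda$. It has amalgamation, joint embedding and no maximal models, and it is stable in all cardinals $\ge\lambda$. There are $2^{2^\lambda}$ such classes. Up to renaming variables, $L_{\lambda^+,\lambda^+}$ has only $2^\lambda$ sentences, even with games of all lengths below $\lambda^+$.

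## 4. Optimality of the encodings

All our main examples come from one system of linear equations. The system has no solution, but its partial solutions can be extended for as long as one can descend in a given tree.

A *tree* has a single root $r$ and levels $T_n$ for $n<\omega$. The immediate predecessor of $t\neq r$ is $t^-$. A *subtree* is a nonempty subset closed under predecessors. A tree is *well-founded* if it has no infinite branch, and then its nodes have the usual ordinal ranks.

**Definition 4.1.** For a tree $T$ and a set $I$, let $G_n(T,I)$ be the $\mathbb F_2$-vector space with basis $T_n\times I$. Let $\mathbb F_2[T_n]$ be the space with basis $T_n$. We identify vectors with finite sets of basis elements.

For $s\in G_n(T,I)$ and $i\in I$, put $s[i]=\{t:(t,i)\in s\}$. Let $\pi:G_{n+1}(T,I)\to\mathbb F_2[T_n]$ be the linear map sending $(t,i)$ to $t^-$.

For $e\in\{0,1\}$ and $\eta\in I^{<\omega}$, put $e_\eta=\{r\}$ if $e=1$ and $\eta=\emptyset$. Put $e_\eta=0$ otherwise. For unknowns $d_\eta\in G_{|\eta|}(T,I)$, consider the equations
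$$d_\eta[i]+\pi(d_{\eta^\frown i})=e_\eta\qquad(\eta\in I^{<\omega},\ i\in I).\tag{$*_e$}$$

Suppose that $T$ is well-founded and $J\subseteq I$. A *$\xi$-solution on $J$* is a family of vectors $d_\eta\in G_{|\eta|}(T,I)$, for $\eta\in J^{<\omega}$, such that:

- $(*_1)$ holds whenever $\eta^\frown i\in J^{<\omega}$;
- the root, and every node occurring in some $d_\eta$, has rank at least $\xi$.

Note that the vectors $d_\eta$ may involve indices outside $J$.

**Proposition 4.2.** Let $T$ be well-founded and let $I$ be infinite.

1. If $\langle d_\eta:\eta\in I^{<\omega}\rangle$ solves $(*_e)$, then $e=0$ and every $d_\eta$ is zero.
2. If $\xi'<\xi$ and $J\subseteq J'\subsetneq I$, then every $\xi$-solution on $J$ extends to a $\xi'$-solution on $J'$.

*Proof.* (1) Suppose that $\eta\ne\emptyset$ and $(t,i)\in d_\eta$. Then $t\in\pi(d_{\eta^\frown i})$, so some $(t',i')\in d_{\eta^\frown i}$ has $(t')^-=t$. Repeating this step gives an infinite branch. Hence $d_\eta=0$ for all $\eta\ne\emptyset$.

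It follows that $d_\emptyset[i]=e_\emptyset$ for every $i\in I$. Since $d_\emptyset$ is finite, $e=0$ and $d_\emptyset=0$.

(2) Choose $k\in I\setminus J'$. For each node $t$ of rank at least $\xi$, choose an immediate successor $t'$ of rank at least $\xi'$. For $\eta\in J^{<\omega}$ and $i\in J'\setminus J$, put
$$d_{\eta^\frown i}=\{(t',k):t\in d_\eta[i]+e_\eta\}.$$
Let all other new vectors be zero.

The equations with $\eta\in J^{<\omega}$ and $i\in J'$ hold by hypothesis or by construction. Now let $\eta\in(J')^{<\omega}\setminus J^{<\omega}$ and $i\in J'$. Then $d_\eta[i]=0$ because $i\ne k$. Also $d_{\eta^\frown i}=0$ and $e_\eta=0$, so this equation holds as well. ∎

To obtain a categorical example, we will represent a large tree by small ones.

**Definition 4.3.** A *tree system* $\mathcal T$ consists of:

- a nonempty partial order $U$ in which every countable subset has an upper bound;
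- trees $T^u$, for $u\in U$;
- an inverse system of maps $T^v\to T^u$, for $u\le v$, written $t\mapsto t|u$, which preserve levels and predecessors.

Its *limit* is the tree $T=\varprojlim T^u$. A single tree is regarded as a system with $|U|=1$.

The restriction maps extend linearly to the spaces in Definition 4.1. They commute with $\pi$ and with $s\mapsto s[i]$.

**Proposition 4.4.** The natural map $G_n(T,I)\to\varprojlim_u G_n(T^u,I)$ is bijective. The same holds for $\mathbb F_2[T_n]$.

*Proof.* Finitely many distinct nodes of $T$ have distinct restrictions to some $u$. This gives injectivity.

Let $\langle d^u:u\in U\rangle$ be coherent. The finite number $|d^u|$ is nondecreasing in $u$. It is bounded, since countable subsets of $U$ have upper bounds. Suppose that its maximum is attained at $u_0$.

For $v\ge u\ge u_0$, every element of $d^u$ has a preimage in $d^v$, so restriction is a bijection from $d^v$ to $d^u$. The elements of these sets therefore form finitely many coherent threads. Each thread determines an element of $T_n\times I$, and the sum of these elements restricts to every $d^u$.

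For the last assertion, take $|I|=1$. ∎

**Definition 4.5.** The universe of $M_e(\mathcal T,I)$ is the disjoint union of the set $I$ of *indices*, the sets $T^u$ of *nodes*, and the *fibres*
$$X_{u,\eta}=\{(u,\eta,s):s\in G_{|\eta|}(T^u,I)\}\qquad(u\in U,\ \eta\in I^{<\omega}).$$
Its relations are the following.

1. Unary predicates for $I$ and for each level $T^u_n$, and the predecessor relation on nodes.
2. For each $u$ and $n$, the relation "$x\in X_{u,\langle i_0,\dots,i_{n-1}\rangle}$" in the variables $x,i_0,\dots,i_{n-1}$.
3. $\mathrm{Add}(x,y,t,i)$, which holds when $x=(u,\eta,s)$, $(t,i)\in T^u_{|\eta|}\times I$ and $y=(u,\eta,s+\{(t,i)\})$.
4. $\mathrm{Res}(x,y)$, which holds when $x=(v,\eta,s)$ and $y=(u,\eta,s|u)$ with $u\le v$.
5. $\mathrm{Eq}(x,y)$, which holds when $x=(u,\eta,s)$, $y=(u,\eta^\frown i,s')$ and $s[i]+\pi(s')=e_\eta$.

The language has size $|U|+\aleph_0$. The zero of a fibre is not named. An injection $I\to I'$ induces an embedding of the corresponding structures, and a bijection induces an isomorphism.

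**Proposition 4.6.** Suppose that $\mathcal T$ has a well-founded limit $T$, and that $I$ is infinite.

1. If $h:M_e(\mathcal T,I)\cong M_0(\mathcal T,I)$ fixes all nodes and indices, then $e=0$ and $h$ is the identity.
2. If the root of $T$ has rank at least $\alpha$ and $|I|>\kappa\ge\aleph_0$, then $M_1(\mathcal T,I)\equiv^\alpha_\kappa M_0(\mathcal T,I)$. This remains true if the same unary predicates on nodes are added to both structures.

*Proof.* (1) The map $h$ preserves each fibre. Since it preserves $\mathrm{Add}$, it acts on $X_{u,\eta}$ as translation by some vector $d^u_\eta$. Since it preserves $\mathrm{Res}$, these vectors are coherent in $u$. By Proposition 4.4, they are the restrictions of a vector $d_\eta\in G_{|\eta|}(T,I)$.

In $M_e(\mathcal T,I)$, the relation $\mathrm{Eq}$ holds between $(u,\eta,e_\eta\times\{i\})$ and $(u,\eta^\frown i,0)$. Applying $h$ gives
$$d^u_\eta[i]+\pi(d^u_{\eta^\frown i})=e_\eta .$$
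This holds for all $u$, so the $d_\eta$ solve $(*_e)$ by Proposition 4.4. Now apply Proposition 4.2(1).

(2) A $\xi$-solution on $J$ defines a partial map as follows. It fixes all nodes and indices, and it sends
$$(u,\eta,s)\mapsto(u,\eta,s+d_\eta|u)\qquad(\eta\in J^{<\omega}).$$
This map preserves relations 1–4 and their negations. By $(*_1)$, it adds $1_\eta$ to the value of $s[i]+\pi(s')$, where $1_\eta$ denotes $e_\eta$ for $e=1$. So it is a partial isomorphism from $M_1(\mathcal T,I)$ to $M_0(\mathcal T,I)$.

For $\xi\le\alpha$, let $F_\xi$ consist of the maps obtained from $\xi$-solutions with $|J|\le\kappa$. This set is nonempty: take $J=\emptyset$ and $d_\emptyset=0$. Any $\kappa$ elements are covered by enlarging $J$ by at most $\kappa$ indices. Proposition 4.2(2) therefore verifies the hypothesis of Fact 2.3. ∎

**Theorem 4.7.** Let $\lambda$ be infinite and let $\alpha<(2^\lambda)^+$. There is an AEC with Löwenheim–Skolem number $\lambda$ that is not axiomatizable by any set of $L_{\infty,\infty}$ sentences of quantifier rank at most $\alpha$.

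*Proof.* Let $T$ be the tree of finite strictly decreasing sequences of ordinals below $\alpha$. Its root has rank $\alpha$, and $|T|\le2^\lambda$. Choose $\lambda$ unary predicates on $T$ so that distinct nodes satisfy distinct sets of them. All structures below are expanded by these predicates.

Let $K$ consist of the copies of $M_0(S,I)$, where $S$ is a subtree of $T$ and $|I|\ge\lambda$. For $N\in K$, let $I^N$ be its set of indices. The unary predicates determine its subtree $S^N$. By Proposition 4.6(1), there is a unique isomorphism
$$c_N:M_0(S^N,I^N)\to N$$
that fixes the indices. Define $N\le N'$ to mean that $N\subseteq N'$ and $c_N\subseteq c_{N'}$. This is a partial order, and we check the remaining axioms.

- *Isomorphism.* These axioms follow from the uniqueness of $c_N$.
- *Coherence.* Suppose that $N_1\subseteq N_2$ and that both are $\le N_3$. Then $S^{N_1}\subseteq S^{N_2}$ and $I^{N_1}\subseteq I^{N_2}$. Both $c_{N_1}$ and $c_{N_2}$ are restrictions of $c_{N_3}$, so $c_{N_1}\subseteq c_{N_2}$.
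- *Chains.* Each element of $M_0(S,I)$ involves finitely many nodes and indices, so the construction commutes with increasing unions. For a chain $\langle N_j\rangle$ with union $N$, it follows that $N\in K$ and $c_N=\bigcup_j c_{N_j}$. This gives both chain axioms.
- *Löwenheim–Skolem.* For the same reason, any set $Z\subseteq M_0(S,I)$ lies in some $M_0(S',I')\le M_0(S,I)$ of size $|Z|+\lambda$.

Given an infinite $\kappa$, choose $|I|>\kappa+\lambda$. Then $M_1(T,I)\notin K$. Indeed, an isomorphism onto some $M_0(S,J)$ would force $S=T$ and would fix the nodes. After relabelling the indices, it would contradict Proposition 4.6(1).

On the other hand, $M_1(T,I)\equiv^\alpha_\kappa M_0(T,I)$, and the latter structure is in $K$. Every set of $L_{\infty,\infty}$ sentences lies in some $L_{\infty,\kappa^+}$, so the theorem follows. ∎

**Corollary 4.8.** For every infinite $\lambda$, both indices in $L_{(2^\lambda)^+,\lambda^+}$ are optimal. More precisely, among the AECs with Löwenheim–Skolem number $\lambda$:

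1. one is not axiomatizable in $L_{\kappa^+,\infty}$ for any $\kappa<2^\lambda$;
2. one is not axiomatizable in $L_{\infty,\lambda}$.

*Proof.* For (1), take $\alpha=2^\lambda$ in Theorem 4.7. Part (2) is well known. The pure sets of size $\lambda$, ordered by equality, form an AEC, and they are $L_{\infty,\lambda}$-equivalent to all larger sets. ∎

Next we fit a tree of rank at least $\lambda^+$ into a system of size $\lambda$, using the standard well-foundedness of eventual domination.

**Proposition 4.9.** If $\lambda^{\aleph_0}=\lambda$, there is a tree system with $|U|\le\lambda$ and $|T^u|\le\lambda$ for all $u\in U$, whose limit is well-founded and has a root of rank at least $\lambda^+$.

*Proof.* For $u\subseteq\lambda$, let $T^u$ be the tree of finite sequences $\langle(f_k,\beta_k):k<n\rangle$ such that $f_k:u\to\lambda$, $\beta_k<\lambda$, and
$$f_{k+1}(\zeta)<f_k(\zeta)\quad\text{whenever }k+1<n,\ \zeta\in u\text{ and }\zeta\ge\beta_{k+1}.$$
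Let $U$ be the set of countable subsets of $\lambda$, ordered by inclusion. The maps restrict the $f_k$ and keep the $\beta_k$. The size bounds follow from $\lambda^{\aleph_0}=\lambda$. The defining condition is pointwise, so the limit is $T^\lambda$.

By König's theorem, $\operatorname{cf}\lambda>\omega$. Given an infinite branch of $T^\lambda$, we could therefore choose $\zeta<\lambda$ above all its $\beta_k$. The ordinals $f_k(\zeta)$ would then decrease forever. So $T^\lambda$ is well-founded.

Define functions $g_\xi:\lambda\to\lambda$, for $\xi<\lambda^+$, as follows. Let $g_0=0$. For $\xi>0$, choose a surjection $p:\lambda\to\xi$ and put
$$g_\xi(\zeta)=\sup_{\delta\le\zeta}\big(g_{p(\delta)}(\zeta)+1\big).$$
By induction, $g_\xi(\zeta)<(|\zeta|+\aleph_0)^+\le\lambda$. If $\xi'<\xi$, then $g_{\xi'}<g_\xi$ on a final segment of $\lambda$. By induction on $\xi$, every node whose last function is $g_\xi$ has rank at least $\xi$. Hence the root has rank at least $\lambda^+$. ∎

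**Theorem 4.10.** Suppose that $\lambda^{\aleph_0}=\lambda$; for example, $\lambda=2^{\aleph_0}$. There is an AEC $\mathbf K$ with $\operatorname{LS}(\mathbf K)=\lambda$ such that:

1. $\mathbf K$ is categorical and stable in every cardinal $\ge\lambda$, and has amalgamation, joint embedding and no maximal models.
2. $I_2(\lambda,\mathbf K)\le\lambda$, so $\chi=\lambda$.
3. No set of $L_{\infty,\infty}$ sentences of rank at most $\lambda^+$ axiomatizes $K$. In particular, $K$ is not axiomatizable in $L_{\chi^+,\lambda^+}=L_{\lambda^+,\lambda^+}$.

*Proof.* Take $\mathcal T$ from Proposition 4.9. Name each node of each $T^u$, for $u\in U$, by its own unary predicate. The language has size $\lambda$. Write $M_e(I)$ for the expanded structure, and let $K$ consist of the copies of $M_0(I)$ with $|I|\ge\lambda$. For such $I$, the structure $M_0(I)$ has size $|I|$.

By Proposition 4.6(1), each $N\in K$ has a unique isomorphism $c_N:M_0(I^N)\to N$ that fixes the indices. Define $\le$ as in Theorem 4.7. The verification of the axioms given there applies, with the nodes now held fixed.

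The $\mathbf K$-embeddings $M_0(I)\to M_0(J)$ are exactly the maps induced by injections $I\to J$. This gives categoricity, amalgamation, joint embedding and the absence of maximal models. Each element involves finitely many indices, so every Galois type over $M_0(I)$ is realized in $M_0(I\sqcup\omega)$. This gives stability.

The type of a strong pair $(M_0(I),M_0(J))$ of size $\lambda$ is determined by $|J\setminus I|$. This proves (2).

For (3), let $\kappa$ be infinite and let $|I|>\kappa+\lambda$. By Proposition 4.6, $M_1(I)\notin K$, while $M_1(I)\equiv^{\lambda^+}_\kappa M_0(I)$. ∎

Our results leave the following cases open.

**Question 4.11.**

1. Is there an uncountable $\lambda$ such that every AEC with Löwenheim–Skolem number $\lambda$ is axiomatizable in $L_{\chi^+,\lambda^+}$? Such a cardinal must satisfy $\lambda^{\aleph_0}>\lambda$.
2. Can the game be removed from Theorem 3.9 when $\lambda=\aleph_0$?

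## 5. Generalization to $\mu$-AECs

Let $\mu$ be regular. A $\mu$-AEC [BGLRV] may have $(<\mu)$-ary symbols. Its chain axioms are replaced by Fact 2.1 for $\mu$-directed families. Its Löwenheim–Skolem number satisfies $\lambda=\lambda^{<\mu}\ge|L|+\mu$, and each subset $Z$ of a model lies in a strong substructure of size at most $|Z|^{<\mu}+\lambda$.

We again consider only models of size at least $\lambda$, and we define $\chi$ as before. Since $\lambda^{<\mu}=\lambda$, the formula $x\preceq y$ still belongs to $L_{\chi^+,\lambda^+}$.

**Proposition 5.1.** Every $\mu$-AEC is axiomatizable by a sentence of $L_{\chi^+,\lambda^+}(\mu)$.

*Proof.* Use the sentence
$$(\forall x_\alpha\exists y_\alpha)_{\alpha<\mu}\ \Big(\bigwedge_{\alpha<\mu}x_\alpha\subseteq y_\alpha\ \wedge\bigwedge_{\beta<\alpha<\mu}y_\beta\preceq y_\alpha\Big).$$
In a member of $K$, Player II wins by playing increasing strong substructures of size $\lambda$.

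Conversely, fix a winning strategy for II in $M$, and let $\mathcal F$ be the family of its first answers. Every subset of $M$ of size $\le\lambda$ lies in a member of $\mathcal F$.

Given $A_0\subseteq B_0$ in $\mathcal F$, continue two plays that begin with these answers. Call the later answers $A_\alpha$ and $B_\alpha$. In round $\alpha>0$ of both plays, let Player I enumerate $\bigcup_{\beta<\alpha}(A_\beta\cup B_\beta)$. The answers form two $\mu$-directed chains with the same union, so $A_0\le B_0$ by coherence.

Thus $\mathcal F$ is $\mu$-directed under $\le$, and $M\in K$. ∎

For uncountable $\mu$, larger conjunctions and longer quantifier blocks cannot replace the game.

**Proposition 5.2.** There is an $\aleph_1$-AEC in a countable finitary language that is not axiomatizable by any set of $L_{\infty,\infty}$ sentences.

*Proof.* Let $K$ consist of the copies of $M_0(T,I)$, where $T$ is any well-founded tree and $|I|\ge2^{\aleph_0}$. No predicates are added to name the nodes.

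By Proposition 4.6(1), each $N\in K$ has a unique isomorphism $c_N:M_0(T^N,I^N)\to N$ that fixes its nodes and indices. Put $N\le N'$ if $N\subseteq N'$ and $c_N\subseteq c_{N'}$. An $\aleph_1$-directed union of well-founded trees is well-founded. So the verification in Theorem 4.7 shows that this is an $\aleph_1$-AEC.

Given $\alpha$ and an infinite $\kappa$, choose $T$ with a root of rank $\alpha$, and choose $|I|>\kappa+2^{\aleph_0}$. By Proposition 4.6, $M_1(T,I)\notin K$, although $M_1(T,I)\equiv^\alpha_\kappa M_0(T,I)$. ∎
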